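\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\E}{\mathbb E}

\title[The phase transition for clique-free random graphs]{The phase transition for clique-free random graphs in the critical regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jenssen, Perkins, Potukuchi and Simkin, and independently Kwan and Pham, expressed the rate function for $G(n,cn^{-2/(r+1)})$ being $K_r$-free as the maximum of a Bethe functional over all graphons. We solve this variational problem for every $r\ge4$ and every $c>0$. Below a critical value $c_r$ the only maximizer is constant. Above $c_r$ the only maximizer is a symmetric block graphon with $r-1$ equal parts. The transition is of first order and is the only singularity of the rate function. Together with the case $r=3$, due to Kwan and Pham, this proves the block structure conjecture of Jenssen, Perkins, Potukuchi and Simkin in full.

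The proof shows that the clique densities of a maximizer are governed by Lorentzian polynomials, and uses the resulting log-concavity to run an induction on $r$.
\end{abstract}

\maketitle

\section{Introduction}

What does $G(n,p)$ look like when it is conditioned to have no copy of $K_r$? For $p\ll n^{-2/(r+1)}$ the probability of this event is given on the logarithmic scale by a Poisson approximation \cite{JLR}, and the conditioning has no macroscopic effect. For $p\gg n^{-2/(r+1)}$ the conditioned graph is almost $(r-1)$-partite \cite{Luc,BMS,ST}. We determine how one picture turns into the other.

A graphon is a symmetric measurable function $w:[0,1]^2\to[0,1]$. We identify graphons that agree almost everywhere after a measure-preserving relabeling. Write $t(K_r,w)$ for the homomorphism density, put $k=\binom r2$ and $h(u)=u\log u-u+1$, and define the Bethe functional
\[
\cB_c^{K_r}(w)=-\frac{c^k}{r!}\,t(K_r,w)-\frac c2\iint h(w).
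\]
Our starting point is the following theorem of Jenssen, Perkins, Potukuchi and Simkin. Its first assertion was found independently by Kwan and Pham \cite{KP}.

\begin{theorem}[{\cite[Theorem 1.5]{JPPS}}]\label{thm:JPPS}
Let $r\ge3$, $c>0$ and $p=cn^{-2/(r+1)}$. Then $\cB_c^{K_r}$ attains its maximum, and
\[
f_r(c):=\lim_{n\to\infty}n^{-2r/(r+1)}\log\mathbb P[K_r\nsubseteq G(n,p)]=\max_w\cB_c^{K_r}(w).
\]
If $\tilde G$ is the step graphon of $G(n,p)$ conditioned to be $K_r$-free, then with high probability $\tilde G/p$ is at cut distance $o(1)$ from the set of maximizers.
\end{theorem}

This leaves a non-convex problem in infinitely many variables. Let $w_r^{u,v}$ be the graphon with $r-1$ parts of equal measure that equals $u$ between parts and $v$ inside parts. It is conjectured in \cite[Conjectures 7.12 and 7.13]{JPPS} that for all $r$ and $c$ every maximizer has this form. Kwan and Pham proved this for $r=3$. We prove all remaining cases and find the phase diagram.

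\begin{theorem}\label{thm:main}
For every $r\ge4$ there is $c_r>0$ with the following properties. Given $c>0$, let $b>0$ solve $be^{(k-1)b}=c^{k-1}/(r-2)!$.
\begin{enumerate}
\item If $c<c_r$, the only maximizer of $\cB_c^{K_r}$ is the constant $e^{-b}$.
\item If $c>c_r$, there is exactly one maximizer. It is $w_r^{u,v}$ for some $u>1-10^{-8}$ and $v<10^{-11}$.
\item If $c=c_r$, there are exactly two maximizers, one of each kind, and
\begin{equation}\label{eq:location}
\log\frac{r-1}{r-2}-r^{-6}\le b-\log\bigl(1+(1-1/k)b\bigr)\le\log\frac{r-1}{r-2}.
\end{equation}
\end{enumerate}
The function $f_r$ is real analytic on $(0,\infty)\setminus\{c_r\}$ and is not differentiable at $c_r$.
\end{theorem}

Solving \eqref{eq:location} gives $c_4=3.20\ldots$, $c_5=2.84\ldots$, $c_6=2.62\ldots$, and $c_r=1+(1+o(1))\sqrt{2/r}$. Theorem~\ref{thm:JPPS} now becomes explicit.

\begin{corollary}\label{cor:main}
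Let $r\ge4$, and let $Y$ be the number of monochromatic edges in a uniformly random $(r-1)$-coloring of the vertices of $K_r$. For every $c>0$,
\[
f_r(c)=-\frac c2\min_{u,v\in[0,1]}\left\{\frac{(r-2)h(u)+h(v)}{r-1}+\frac{2c^{k-1}}{r!}\,\E\bigl[u^{k-Y}v^Y\bigr]\right\}.
\]
For $c\ne c_r$, the kernel $\tilde G/p$ converges in probability, in cut distance, to the graphon given by Theorem~\ref{thm:main}.
\end{corollary}

For example, as $c$ crosses $c_4$, the edge density of a typical $K_4$-free sample jumps from about $0.36p$ to about $2p/3$, and the sample becomes nearly tripartite.

\subsection{Related work}

For $r\ge4$ the rate function was previously known explicitly only for small $c$. The constant graphon was shown to give the right value for $c^{k-1}<e(r-2)!/(k-1)$ in \cite{JPPS2}, where the existence of a singularity was also proved. Kwan and Pham \cite{KP} extended the range to $c^{k-1}\le e(r-2)!$, which for $r=4$ is $c\le1.40\ldots$. At the other end, maximizers were known to tend to $w_r^{1,0}$ as $c\to\infty$ \cite[Section 7]{JPPS}.

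The solution for triangles in \cite{KP} uses a dual certificate that was found by computer and checked by interval arithmetic. We neither use nor reprove that result. The numerical input to our proof consists of a small number of evaluations of elementary functions, given in the text.

A close relative of our problem is the lower tail variational problem of Zhao \cite{Zhao}, which asks for the minimum of $\iint h(w)$ subject to $t(H,w)\le q^{e(H)}$. Chin \cite{Chin} showed that for non-bipartite $H$ the constant solution gives way at a single first order threshold, and Huang and Li \cite{HL} solved the problem for triangles. Theorem~\ref{thm:main} implies that the constant $q$ is optimal for $H=K_r$ whenever $q\ge e^{-b}$, with $b$ the critical value in \eqref{eq:location}.

Our main outside tools are the Lorentzian polynomials of Br\"and\'en and Huh \cite{BH}, and the theorem of Lee, Oh and Seo \cite{LOS} that antiferromagnetic matrices have Lorentzian clique polynomials. We reach that setting by varying vertex weights, an idea that goes back to Zykov and to Motzkin and Straus \cite{MS}.

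\subsection{Organization}

Section~\ref{sec:prelim} derives the optimality conditions, and Section~\ref{sec:overview} outlines the proof. Section~\ref{sec:extend} bounds the number of ways to extend a clique by a vertex. Section~\ref{sec:dense} shows that a non-constant maximizer has almost the Tur\'an density. Section~\ref{sec:structure} determines its exact form and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $r\ge4$ and
\[
m=r-1,\qquad k=\binom r2,\qquad \ell=\binom m2=k-m,\qquad \mu=1-\frac1m,\qquad \beta=\frac{c^{k-1}}{(r-2)!}.
\]
Then $\cB_c^{K_r}=-\frac c2\Phi$, where
\[
\Phi(w)=\iint h(w)+\frac\beta k\,t(K_r,w).
\]
A \emph{minimizer} is a graphon that minimizes $\Phi$. Truncating at $1$ does not increase either term, so a minimizer is also optimal among all bounded nonnegative symmetric kernels. Comparison with $w_r^{1,0}$ gives $\min\Phi\le1/m$. Pointwise statements about graphons are meant almost everywhere.

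Given $w$, write $w_x=w(x,\cdot)$ and
\[
T_s(f)=\int_{[0,1]^s}\prod_{i<j}w(x_i,x_j)\prod_if(x_i)\,dx,\qquad T_s=T_s(1)=t(K_s,w).
\]
To any bounded function $w\ge0$ of positive mean on a probability space we attach the numbers
\[
d=\int w,\qquad\lambda=\int w\log\frac1w,\qquad a=\frac\lambda d,\qquad D=-\log d-a=\int\frac wd\log\frac wd .
\]
Thus $D\ge0$, with equality only if $w$ is constant. For $\theta>0$,
\begin{equation}\label{eq:hscale}
\int h(\theta w)=1-\theta\bigl(d(1-\log\theta)+\lambda\bigr).
\end{equation}
We use the Moon--Moser inequality \cite{MM,LS} in its graphon form:
\begin{equation}\label{eq:MM}
T_m\ge\prod_{s=1}^{m-1}\bigl(1-s(1-d)\bigr)\qquad\text{if } d\ge1-\frac1{m-1}.
\end{equation}

\subsection{Optimality conditions}

Call $w$ \emph{conditionally negative} if $\iint w(x,y)\varphi(x)\varphi(y)\le0$ for all bounded $\varphi$ with $\int\varphi=0$. Put $d_x=\int w_x$ and $L_x=\int w_x\log(1/w_x)$.

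\begin{lemma}\label{lem:opt}
A minimizer $w$ is conditionally negative and satisfies, for some constant $C$,
\begin{gather}
w(x,y)=\exp\bigl(-\beta T_{m-1}(w_xw_y)\bigr),\label{eq:BP}\\
\int h(w_x)+\frac{L_x}m=1-d_x-\mu L_x=C.\label{eq:reg}
\end{gather}
In particular $w\ge e^{-\beta}$, $L_x=\beta T_m(w_x)$, $\lambda=\beta T_r$, and
\begin{equation}\label{eq:value}
\Phi(w)=\iint h(w)+\lambda/k=1-d-(1-1/k)\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Since $h'(0+)=-\infty$, we have $w>0$. Differentiating $\Phi(w(1+t\varphi))$ at $t=0$, for bounded symmetric $\varphi$, gives \eqref{eq:BP}. The last sentence of the lemma follows from \eqref{eq:BP} by integrating $w\log(1/w)$.

Now let $\varphi$ be a bounded function on $[0,1]$ with mean zero, and let $f=1+t\varphi$ with $|t|$ small. The kernel $w$ on the probability space $([0,1],f\,dx)$ is isomorphic to a graphon. Hence
\[
\iint h(w(x,y))f(x)f(y)+\frac\beta kT_r(f)
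\]
has a local minimum at $t=0$. The coefficient of $t$ is $2\int\varphi(x)\bigl(\int h(w_x)+L_x/m\bigr)dx$, which gives \eqref{eq:reg}. By \eqref{eq:BP}, the coefficient of $t^2$ is
\[
\iint\bigl(h(w)-w\log w\bigr)\varphi(x)\varphi(y)=-\iint w\,\varphi(x)\varphi(y),
\]
and this must be nonnegative.
\end{proof}

\subsection{Rescaling}

For $j\ge2$ and $b\ge0$ define the increasing functions
\[
B_j(b)=be^{(j-1)b},\qquad\xi_j(b)=b-\log\bigl(1+(1-1/j)b\bigr),\qquad\Lambda_j=B_j\circ\xi_j^{-1}.
\]
Differentiation gives $(\log\Lambda_j)'=j/\xi_j^{-1}+j-1$. Therefore, for $0\le D<\sigma$,
\begin{equation}\label{eq:J}
J_j(\sigma,D):=\int_0^D\frac{j\,d\zeta}{\xi_j^{-1}(\sigma-\zeta)}\qquad\text{satisfies}\qquad e^{-J_j(\sigma,D)}=\frac{e^{(j-1)D}\Lambda_j(\sigma-D)}{\Lambda_j(\sigma)}.
\end{equation}
If $D>0$, then $J_j(\sigma,D)$ is strictly decreasing in $\sigma$.

Let $Q$ be one of the following: a clique density on bounded nonnegative symmetric kernels, or the product $u_1\cdots u_m$ on nonnegative functions on the uniform $m$-point space. Let $j$ be its degree of homogeneity.

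\begin{definition}
A level $\sigma>0$ is \emph{admissible} for $Q$ if $\int h(w)+\Lambda_j(\sigma)Q(w)/j\ge1-e^{-\sigma}$ for all $w$.
\end{definition}

Among constants, the left side has its unique minimum at $e^{-b}$, where $\xi_j(b)=\sigma$, and the minimum is $1-e^{-\sigma}$. So admissibility says exactly that this constant is a global minimizer.

\begin{lemma}\label{lem:scale}
The level $\sigma$ is admissible if and only if $Q(w)\ge d^je^{-J_j(\sigma,D)}$ for all $w$ with $D<\sigma$. Consequently, every level below an admissible level is admissible.
\end{lemma}

\begin{proof}
Write $Q(w)=\tau d^j$. The multiple $e^{a-b}w$ has mean $e^{-D-b}$, and by \eqref{eq:hscale} its objective value is
\[
1-e^{-D-b}(1+b)+\Lambda_j(\sigma)\tau e^{-j(D+b)}/j .
\]
This is smallest at the $b\ge0$ with $e^{(j-1)D}B_j(b)=\Lambda_j(\sigma)\tau$, where it equals $1-e^{-D-\xi_j(b)}$. That is at least $1-e^{-\sigma}$ exactly when $D\ge\sigma$ or $B_j(b)\ge\Lambda_j(\sigma-D)$. Now use \eqref{eq:J}.
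\end{proof}

Put $\sigma_m=\log\frac m{m-1}$. Define the \emph{level of a minimizer} $w$ to be $\sigma=D+\xi_k(a)$, so that $\Phi(w)=1-e^{-\sigma}$ by \eqref{eq:value}. Compare $w$ with $w_r^{1,0}$ and with the best constant, and then use $T_r=da/\beta$ and \eqref{eq:J}. This gives
\begin{equation}\label{eq:level}
\sigma\le\sigma_m,\qquad\Lambda_k(\sigma)\le\beta,\qquad T_r\le d^ke^{-J_k(\sigma,D)}.
\end{equation}

\subsection{The size of the parameters}

Define
\[
\beta_1=\Lambda_k(\sigma_m-r^{-6}),\qquad\kappa=\beta\,\frac{m!}{m^m},\qquad\alpha=\sqrt{\frac2{m-1}}.
\]
Thus $\kappa=\beta\,t(K_m,w_r^{1,0})$ and $e^{\sigma_m}=1+\alpha^2/2$. Let $M=5.1$ if $m=3$, let $M=6.3$ if $m=4$, and let $M=B_m(\alpha)$ if $m\ge5$. In the last case $M\ge2m$, because $M/m$ increases with $m$ and $M=11.96\ldots$ for $m=5$.

\begin{lemma}\label{lem:kappa}
Let $\beta\ge\beta_1$. Then $\beta\ge B_k(\alpha)$, and:
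\begin{enumerate}
\item if $r=4$, then $\beta>B_6(1.02)>167$ and $\kappa>37$;
\item if $r=5$, then $\beta>1976$ and $\kappa>185$;
\item if $r\ge6$, then $\kappa\ge m^2r^2M/12\ge m^3r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The values $\xi_6(1.02)<0.4049$, $\xi_{10}(0.86)<0.2868$ and $\xi_{15}(0.75)<0.2194$ lie below $\sigma_m-r^{-6}$ for $r=4,5,6$ respectively. This settles these three cases; for $r=6$ it gives $\kappa>1040>75M$.

For $r\ge7$ we have
\[
e^{\sigma_m-\xi_k(\alpha)}=e^{-\alpha}\Bigl(1+\alpha+\frac{\alpha^2}2+\frac{\alpha^3}2-\frac{\alpha^3}r\Bigr)\ge1+\frac{\alpha^3}{20}>e^{r^{-6}}.
\]
So $\beta\ge B_k(\alpha)$ and $\kappa/M\ge e^{\ell\alpha}m!/m^m$. At $m=6$ this exceeds $200$, while $m^2r^2/12=147$. Raising $m$ by one multiplies the former by at least $e^{\sqrt{m/2}-1}>2$ and the latter by less than $2$.
\end{proof}

\section{Overview of the proof}\label{sec:overview}

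We prove the following statement by induction on $r\ge4$:
\begin{equation}
\text{the level $\sigma_{r-1}-r^{-6}$ is admissible for $t(K_r,\cdot)$.}\tag{$A_r$}
\end{equation}
The main step is to show that a non-constant minimizer has almost the same statistics as the Tur\'an graphon $w_r^{1,0}$.

\begin{proposition}\label{prop:dense}
Suppose that $r=4$, or that $r\ge5$ and $(A_{r-1})$ holds. If $\beta\ge\beta_1$ and $w$ is a non-constant minimizer, then
\[
\beta T_m\ge0.99\kappa,\qquad\lambda\le8re^{-1.73\kappa/r},\qquad m\Phi(w)\ge1-2e^{-1.73\kappa/r}.
\]
\end{proposition}

This closes the induction. Indeed, at $\beta=\beta_1$ the best constant has $m\Phi=m-(m-1)e^{r^{-6}}<1-2r^{-6}$, whereas $e^{-1.73\kappa/r}<r^{-6}$ by Lemma~\ref{lem:kappa}. So every minimizer at $\beta_1$ is constant, which gives $(A_r)$. The conclusion of the proposition therefore holds for all $r\ge4$.

To prove the proposition we write $T_r=T_m\cdot(T_r/T_m)$ and bound both factors from below. Unless $w$ is dense, the result contradicts the upper bound on $T_r$ in \eqref{eq:level}. The first factor is controlled by induction, or by eigenvalues when $r=4$. The second is an average of $\int\prod_{i\le m}w(x_i,y)\,dy$ over $m$-cliques $(x_1,\dots,x_m)$, and an inequality in $m$ real variables bounds this integral in terms of $\sum_i\int h(w_{x_i})$.

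The difficulty is that $m$-cliques may favor the vertices for which this bound is poor. We can afford no loss here, because all our inequalities are tight at the constant graphon. Lemma~\ref{lem:average} shows that, for a conditionally negative graphon, we may nevertheless argue as if every vertex were average.

A stability argument and a contraction argument then give the exact structure.

\begin{proposition}\label{prop:rigid}
Let $\beta\ge\beta_1$ and $\eps=e^{-0.7\kappa}$. There is at most one non-constant minimizer. If it exists, it is $w_r^{u,v}$ for some $v\le\eps$ and $u\ge1-\beta\eps$.
\end{proposition}

\section{Extending cliques}\label{sec:extend}

\subsection{Log-concavity}

Let $T_{s,i}(f)$ be the integral defining $T_s(f)$, with $f$ placed on only $i$ of the $s$ vertices.

\begin{lemma}\label{lem:lorentz}
Let $w$ be a conditionally negative graphon.
\begin{enumerate}
\item For bounded $f\ge0$, the sequence $T_{s,0}(f),\dots,T_{s,s}(f)$ is log-concave.
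\item The function $(f,z)\mapsto\bigl(T_r(f)+rzT_m(f)\bigr)^{1/r}$ is concave on pairs of a bounded function $f\ge0$ and a number $z\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be a symmetric nonnegative matrix with at most one positive eigenvalue. By \cite[Theorem 3.1]{LOS}, the polynomial $\sum_{i_1,\dots,i_s}\prod_{p<q}W_{i_pi_q}\prod_pz_{i_p}$ is Lorentzian for each $s\ge2$. We use three facts from \cite[Section 2]{BH}. Nonnegative linear substitutions preserve the Lorentzian property. If $\sum_i\binom sic_iy^iz^{s-i}$ is Lorentzian, then $(c_i)$ is log-concave. The $s$-th root of a Lorentzian polynomial of degree $s$ is concave on the nonnegative orthant.

Averaging over dyadic partitions preserves conditional negativity, so by passing to the limit we may assume that $w$ and $f$ are step functions with equal steps. The matrix $W$ of $w$ is negative semidefinite on the hyperplane $\sum v_i=0$, so it has at most one positive eigenvalue. This gives (1).

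For (2), border $W$ by a row and a column of ones, with corner entry $0$. The new quadratic form $v^{\mathsf T}Wv+2z\sum v_i$ is again nonpositive on a hyperplane. Its clique polynomial of degree $r$ is $T_r(f)+rzT_m(f)$.
\end{proof}

\begin{lemma}\label{lem:average}
Let $w$ be a conditionally negative graphon that is bounded away from $0$, and let $\rho(x)=T_m(w_x)/T_r$. Suppose that $Z_0\in\mathbb R$ and $Z_1\ge0$ satisfy
\begin{equation}\label{eq:hyp}
\int\prod_{i=1}^mw(x_i,y)\,dy\ge Z_0+\frac{Z_1}m\sum_{i=1}^m\bigl(\rho(x_i)-1\bigr)
\end{equation}
for almost all $x_1,\dots,x_m$. Then
\[
\frac{T_r}{T_m}\ge\min\Bigl\{Z_0,\ \frac73\Bigl(Z_0-\frac{Z_1}r\Bigr)\Bigr\}.
\]
\end{lemma}

\begin{proof}
We may assume $Z_0>Z_1/r$. For $t\in[0,1]$ put
\[
f_t=\frac1{1+t(\rho-1)},\qquad s=s(t)=\Bigl(\frac{T_m(f_t)}{T_m}\Bigr)^{1/m}.
\]
The function $s$ is continuous and $s(0)=1$. Since $\int\rho=1$, Jensen's inequality gives $\int\rho f_t\le1$, that is, $T_{r,1}(f_t)\le T_r$. Lemma~\ref{lem:lorentz}(1) now gives
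\[
T_{r,m}(f_t)\le T_r\qquad\text{and}\qquad T_{m,m-1}(f_t)\ge s^{m-1}T_m .
\]
Multiply \eqref{eq:hyp} by $\prod_{i<j}w(x_i,x_j)\prod_if_t(x_i)$ and integrate. As $(\rho-1)f_t=(1-f_t)/t$, we obtain
\begin{equation}\label{eq:tilt}
\frac{T_r}{T_m}\ge Z_0s^m+\frac{Z_1}t\bigl(s^{m-1}-s^m\bigr)\qquad(0<t\le1).
\end{equation}
If $s(t)\le1$ for arbitrarily small $t>0$, or if $s(t)=1$ for some $t>0$, then \eqref{eq:tilt} gives $T_r/T_m\ge Z_0$. So we may assume $s(1)>1$.

The concave homogeneous function in Lemma~\ref{lem:lorentz}(2) lies below its tangent at $(1,0)$. Thus
\[
rzT_m(f_1)\le T_r(f_1)+rzT_m(f_1)\le T_r\Bigl(\int\rho f_1+z\frac{T_m}{T_r}\Bigr)^r .
\]
Taking $z=T_r/(mT_m)$ gives $s(1)\le r/m$.

For $t=1$, the derivative in $s$ of the right side of \eqref{eq:tilt} changes sign at most once on $(0,\infty)$, from positive to negative. Its minimum over $[1,r/m]$ is therefore attained at an endpoint. The endpoint values are $Z_0$ and $(r/m)^m(Z_0-Z_1/r)$, and $(r/m)^m\ge64/27>7/3$.
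\end{proof}

To verify \eqref{eq:hyp} we use the function
\[
g(\Lambda)=\min_{u\in[0,\infty)^m}\Bigl\{\sum_{i=1}^mh(u_i)+\Lambda\prod_{i=1}^mu_i\Bigr\}.
\]

\begin{corollary}\label{cor:extend}
Let $w$ be a minimizer, $\Lambda>0$ and $\theta\ge1$. The conclusion of Lemma~\ref{lem:average} holds with
\[
Z_0=\frac{g(\Lambda)-m\iint h(\theta w)}{\Lambda\theta^m},\qquad Z_1=\frac{\theta\lambda\bigl(1+(m-1)\log\theta\bigr)}{\Lambda\theta^m}.
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:opt}, $L_x=\lambda\rho(x)$ and $d_x=d-\mu\lambda(\rho(x)-1)$. So \eqref{eq:hscale} gives
\[
\int h(\theta w_x)=\iint h(\theta w)-\frac{\theta\lambda}m\bigl(1+(m-1)\log\theta\bigr)(\rho(x)-1).
\]
Take $u_i=\theta w(x_i,y)$ in the definition of $g$ and integrate over $y$ to get \eqref{eq:hyp}.
\end{proof}

\subsection{The problem for a single vertex}

Note that $\sigma$ is admissible for the product exactly when $g(\Lambda_m(\sigma))=m(1-e^{-\sigma})$.

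\begin{lemma}\label{lem:g}
\leavevmode
\begin{enumerate}
\item If $m\ge3$ and $\Lambda\ge M$, then $g(\Lambda)\ge1-2e^{-\Lambda}$.
\item If $m=3$, then $\xi_3(0.845)$ is admissible for the product.
\item If $m\ge4$, then $\sigma_m-m^{-5}$ is admissible for the product.
\end{enumerate}
\end{lemma}

\begin{proof}
We first describe the non-constant minimum points. A minimum point has positive coordinates $u_i=e^{-a_i}$, and stationarity says $a_ie^{-a_i}=\Lambda\prod_ju_j$ for all $i$. The Hessian in the variables $a_i$ is a positive multiple of $\operatorname{diag}(1/a_i-1)+\mathbf 1\mathbf 1^{\mathsf T}$.

For $A>1$ let $\bar A<1$ solve $\bar Ae^{-\bar A}=Ae^{-A}$. At a non-constant minimum point the $a_i$ take two such values. Since the Hessian is positive semidefinite, $A$ occurs only once. Testing the Hessian on vectors that are constant on the other $m-1$ coordinates gives
\[
\chi(A):=(m-1)\frac{\bar A(A-1)}{1-\bar A}\le1 .
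\]
Moreover $\Lambda=P(A)$ and $g(\Lambda)=V(A)$, where
\[
P(A)=Ae^{(m-1)\bar A},\qquad V(A)=1-e^{-A}+(m-1)h(e^{-\bar A}).
\]
From $d\bar A/dA=-\bar A(A-1)/(A(1-\bar A))$ we compute
\[
\frac{P'}P=\frac{1-\chi}A,\qquad V'=e^{-A}(1-\chi),\qquad\frac{\chi'}\chi=\frac1{A-1}-\frac{A-1}{A(1-\bar A)^2}.
\]
If $X$ is uniform on $[\bar A,A]$, then $\E[1/X]=1$, so $\log A+\bar A-1=\E\log X\ge0$. Hence $(A-1)/\sqrt A>\log A\ge1-\bar A$, and $\chi$ is strictly decreasing. So $\{\chi\le1\}$ is a half-line on which $P$ and $V$ strictly increase. We conclude:
\begin{equation}\label{eq:branch}
\begin{gathered}
\text{if $\chi(A_0)\le1$, $P(A_0)\le\Lambda$, and some minimum point is non-constant,}\\
\text{then $g(\Lambda)\ge V(A_0)$.}
\end{gathered}
\end{equation}

If $\Lambda\ge\log(2m^4)$ we may take $A_0=\Lambda-\log2\ge4\log m$. Indeed, $\bar A_0\le1.1A_0e^{-A_0}$, so
\[
(m-1)\bar A_0A_0\le17.6\,(m-1)m^{-4}\log^2m<0.53 .
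\]
This gives $\chi(A_0)<1$ and $P(A_0)<A_0+0.6<\Lambda$. Thus
\begin{equation}\label{eq:large}
\text{for $\Lambda\ge\log(2m^4)$, either the minimum point is constant or $g(\Lambda)\ge1-2e^{-\Lambda}$.}
\end{equation}

(1) We have $M\ge\log(2m^4)$. We also have $M\ge\Lambda_m(\sigma_m)$, so constant points have value at least $1$. For $m=3,4$ this follows from $\xi_3(0.86)>\sigma_3$ and $\xi_4(0.72)>\sigma_4$. For $m\ge5$ it follows from $(1+\alpha^2/2)(1+\mu\alpha)=1+\alpha+\alpha^2/2<e^\alpha$. Now apply \eqref{eq:large}.

(2) and (3) for $m\le4$. Choose $A_0$ by prescribing $R=A_0/\bar A_0$, so that $\bar A_0=(\log R)/(R-1)$. In both rows below $\chi(A_0)<1$, and \eqref{eq:branch} rules out a non-constant minimum point.
\[
\begin{array}{c|c|c|c|c|c}
m&R&P(A_0)&\Lambda&V(A_0)&\text{best constant point}\\\hline
3&40&<4.572&>4.579&>0.9856&<0.9854\\
4&300&<6.07&>B_4(0.715)>6.1&>0.9972&<0.9971
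\end{array}
\]

(3) for $m\ge5$. Let $\Lambda=\Lambda_m(\sigma_m-m^{-5})$. The best constant point has value $m-(m-1)e^{m^{-5}}$, which lies between $0.99$ and $1-0.8m^{-4}$. By \eqref{eq:large} it suffices to show $\Lambda\ge\log(2.5m^4)$. For $m=5$ this holds since $\Lambda>B_5(0.63)>7.8$. For $m\ge6$ let $b=\sqrt{1.8/m}$. Taylor's theorem gives
\[
m(1-e^{-\xi_m(b)})=mh(e^{-b})+be^{-b}\le0.9+0.4b-0.475b^2<0.99 .
\]
So $\Lambda\ge B_m(b)$. The ratio $B_m(b)/m$ increases with $m$ and exceeds $1.4$ at $m=6$, and $1.4m\ge\log(2.5m^4)$ for $m\ge6$.
\end{proof}

\section{Non-constant minimizers are dense}\label{sec:dense}

This section proves Proposition~\ref{prop:dense}. We assume its hypotheses, so $\beta\ge\beta_1$ and $w$ is a minimizer with $D>0$.

\subsection{The base case}

\begin{lemma}\label{lem:four}
If $r=4$, then $d>0.5748$.
\end{lemma}

\begin{proof}
Let $b_0$ be the smaller of $B_6^{-1}(\beta)$ and $\xi_6^{-1}(\sigma_3)$, and put $q=e^{-b_0}$. Then $1.02<b_0<1.022$, $0.3598<q<0.3606$ and $\beta\ge b_0/q^5$. By \eqref{eq:level}, $\Phi(w)\le1-e^{-\xi_6(b_0)}$. In view of \eqref{eq:value} we may therefore write
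\[
d=q+y,\qquad\lambda=qb_0(1+\omega)-1.2y\qquad\text{with }\omega\ge0 .
\]
Since $w$ is not constant,
\[
0<\iint qh(w/q)=(b_0+0.2)y-qb_0\omega\le(b_0+0.2)y .
\]
In particular $y>0$. We suppose that $y\le0.215$ and derive a contradiction.

Apply Corollary~\ref{cor:extend} with $b=0.845$, $\Lambda=B_3(b)$ and $\theta=e^{b_0-b}$. By Lemma~\ref{lem:g}(2) and \eqref{eq:hscale},
\begin{align*}
\frac{Z_0}{q^3}&=1-\frac{3(0.2+b_0-b)}{bq}\,y+\frac{3b_0}b\,\omega\ge1-3.73y+3\omega,\\
\frac{Z_1}{q^3}&=\frac{b_0(1+2(b_0-b))}b\cdot\frac\lambda{qb_0}\le1.64\,\frac\lambda{qb_0}.
\end{align*}
Also $\lambda/(qb_0)\le1-3.26y+\omega$, because $qb_0\le1/e$. Hence $T_4/T_3\ge q^3(R(y)+3\omega)$, where
\[
R(y)=\min\{1-3.73y,\ 1.374-5.6y\}.
\]
The two lines cross at $y=0.2$. With $\tau=T_3/q^3$, the identity $\lambda=\beta T_4$ gives
\[
1-3.26y+\omega\ge\tau\bigl(R(y)+3\omega\bigr).
\]
As $0<R(y)<1-3.26y$, we reach a contradiction once we show
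\begin{equation}\label{eq:goal4}
\tau R(y)>1-3.26y .
\end{equation}

Suppose first that $y\le0.2$. The ratio $(u-1)^2/h(u)$ increases with $u$, and $w\le1$. Therefore
\[
\iint(w-q)^2\le\frac{(1-q)^2}{b_0-1+q}\iint qh(w/q)\le1.32y .
\]
So $\iint w^2-d^2\le S:=y(1.32-y)$. The largest eigenvalue of $w$ is at least $d$, so the squares of the other eigenvalues sum to at most $S$. Thus $T_3\ge d^3-S^{3/2}$. Using $\sqrt S\le0.2+1.25S$ and expanding, we get
\[
\frac{T_3-q^3}y\ge0.124-0.9y+4y^2>0.023+0.33y\ge\frac{0.47q^3}{1-3.73y}.
\]
The middle inequality holds since $1.23^2<16\cdot0.101$. The last holds at $y=0$ and $y=0.2$, and so in between by convexity. This is \eqref{eq:goal4}.

If $0.2\le y\le0.215$, then \eqref{eq:MM} gives $T_3\ge d(2d-1)$, so $\tau\ge1.42+26(y-0.2)$. The product of this bound and $R(y)$ is concave. It exceeds $1-3.26y$ at both endpoints, since $1.42\cdot0.254>0.348$ and $1.81\cdot0.17>0.2991$. Again \eqref{eq:goal4} holds.
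\end{proof}

\subsection{The inductive step}

For $m\ge4$ put $\Delta=\sigma_{m-1}-\sigma_m-m^{-6}$. We need one estimate in a single real variable.

\begin{lemma}\label{lem:calc}
Let $m\ge4$ and $(m-1)^{-2}\le a\le0.87$. There are $s\in(0,a)$ and $t>0$ such that
\begin{gather}
\frac m{a-s}+\frac\ell{a+t}=\frac ka,\qquad\frac a{a-s}\bigl(1+(m-1)s\bigr)\le\frac r2,\label{eq:calc1}\\
\xi_m(a-s)\le\xi_k(a)-m^{-5},\label{eq:calc2}\\
\xi_\ell(a+t)<\xi_k(a)+\Delta.\label{eq:calc3}
\end{gather}
\end{lemma}

We first show how it is used.

\begin{lemma}\label{lem:step}
If $r\ge5$, then $a<(m-1)^{-2}$.
\end{lemma}

\begin{proof}
Suppose not, and let $\sigma\le\sigma_m$ be the level of $w$. We have $\xi_k(0.87)>\sigma_m$: for $m=4$ the left side exceeds $0.29$, and for $m\ge5$ it exceeds $0.24$. So $\xi_k^{-1}(\sigma-\zeta)$ lies in $[a,0.87]$ for all $\zeta\in[0,D]$. Applying Lemma~\ref{lem:calc} at each of these points and integrating, we obtain
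\begin{equation}\label{eq:Jcompare}
J_m(\sigma',D)+J_\ell(\sigma+\Delta,D)<J_k(\sigma,D),\qquad\text{where }\sigma'=\sigma-m^{-5}>D.
\end{equation}

By $(A_{r-1})$ and Lemma~\ref{lem:scale}, the level $\sigma+\Delta$ is admissible for $t(K_m,\cdot)$, and
\[
T_m\ge d^\ell e^{-J_\ell(\sigma+\Delta,D)}.
\]
By Lemmas~\ref{lem:g}(3) and~\ref{lem:scale}, the level $\sigma'$ is admissible for the product. Let $b=\xi_m^{-1}(\sigma'-D)$. Then $a-s\le b\le a$, by \eqref{eq:calc2} and $\xi_m\ge\xi_k$. Apply Corollary~\ref{cor:extend} with $\Lambda=\Lambda_m(\sigma')$ and $\theta=e^{a-b}$. Here $\theta d=e^{-D-b}$ and $g(\Lambda)-m\iint h(\theta w)=\theta db$. So \eqref{eq:J} and \eqref{eq:calc1} give
\[
Z_0=d^me^{-J_m(\sigma',D)},\qquad\frac{Z_1}{Z_0}=\frac ab\bigl(1+(m-1)(a-b)\bigr)\le\frac r2 .
\]
Therefore $T_r\ge Z_0T_m$. By \eqref{eq:Jcompare} this exceeds $d^ke^{-J_k(\sigma,D)}$, contradicting \eqref{eq:level}.
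\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:calc}]
Put
\[
z=\frac{(m-1)a(1+a)}2,\qquad s=\frac{(m-1)a}{r(1+z)},\qquad t=\frac{2a}{rz}=\frac4{(m^2-1)(1+a)}.
\]
Then $a/(a-s)=r(1+z)/(2+rz)$ and $a/(a+t)=rz/(2+rz)$. Since $mr=2k$, the identity in \eqref{eq:calc1} follows. Since $(m-1)a\le2z$, the second expression in \eqref{eq:calc1} is at most $(r+(3r-4)z)/(2+rz)\le r/2$.

For \eqref{eq:calc2}, put $P=1+\mu(a-s)$. Direct calculation gives
\[
1+(1-1/k)a=P+s(1+z/m),\qquad(1+s/2)P-1-z/m=\frac{sS}{2m},
\]
where $S=3-2a+rz(1-a)-(m-1)s$. We have
\[
S\ge3-2a+(m-1)a\Bigl(\frac{(m+1)(1-a^2)}2-\frac{m-1}{m+1}\Bigr).
\]
So $S\ge3-2a$ on the whole range, and $S\ge3+1.8a$ if $a\le1/2$. Using $\log x\ge1-1/x$, $e^s\ge1+s+s^2/2$ and $e^sP\le e^a$, we get
\[
\xi_k(a)-\xi_m(a-s)=\log\frac{e^sP}{P+s(1+z/m)}\ge\frac{s^2Se^{-a}}{2m}.
\]
It remains to check that $(m^2s)^2Se^{-a}\ge2$. From $1/s=r\bigl(\frac1{(m-1)a}+\frac{1+a}2\bigr)$ and $m\ge4$ we obtain the following lower bounds, which suffice.
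\[
\begin{array}{c|ccc}
a\in&[(m-1)^{-2},1/4]&[1/4,1/2]&[1/2,0.87]\\\hline
m^2s\ge&0.88&1.6&2.25\\
Se^{-a}\ge&2.68&1.8&0.52
\end{array}
\]

For \eqref{eq:calc3}, put $p=1/(1+a)\in[1/2,1]$ and write $\xi_j(x)=x-\log(1+x)-\log\bigl(1-\frac x{j(1+x)}\bigr)$. Apply Taylor's theorem to the first two terms. For the last, use $\log x\le x-1$ and $\frac{a+t}{1+a+t}\le\min\{1,1-p+tp^2\}$. This gives
\[
\xi_\ell(a+t)-\xi_k(a)\le t(1-p)+\frac{t^2p^2}2+\frac{2(1-p)/r+tp^2}{\ell-1}=\frac{F(p)}{m^2-1},
\]
where
\[
F(p)=4p(1-p)+\frac{8p^4}{m^2-1}+\frac{4(m-1)(1-p)+8p^3}{(m+1)(m-2)}.
\]
The derivative $F'$ is convex on $[1/2,1]$ and negative at both endpoints, so $F(p)\le F(1/2)$. On the other hand,
\[
\sigma_{m-1}-\sigma_m=-\log\bigl(1-(m-1)^{-2}\bigr)\ge(m-1)^{-2}+\tfrac12(m-1)^{-4}.
\]
Hence
\[
(m^2-1)(\sigma_{m-1}-\sigma_m)-F(1/2)\ge\frac{m-5}{(m^2-1)(m-2)}+\frac{2m}{(m-1)^3(m+1)}.
\]
The right side exceeds $0.025$ for $m=4$ and exceeds $2m^{-3}$ for $m\ge5$. In both cases it exceeds $(m^2-1)m^{-6}$, which proves \eqref{eq:calc3}.
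\end{proof}

\subsection{Bootstrapping}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Put $\gamma=\beta T_m$ and $\Lambda=7\gamma/(4r)$. We alternate between two estimates. The first is
\begin{equation}\label{eq:boot1}
\Lambda\ge M\quad\Longrightarrow\quad\lambda\le8re^{-\Lambda}\ \text{ and }\ m\Phi(w)\ge1-2e^{-\Lambda}.
\end{equation}
To prove it, apply Corollary~\ref{cor:extend} with $\theta=1$. We have $T_r/T_m=\lambda/\gamma$ and $Z_1/r=\frac47\lambda/\gamma$, so the corollary forces $Z_0\le\lambda/\gamma$. By \eqref{eq:value}, this says $g(\Lambda)\le m\Phi(w)-\lambda/(4r)$. Now use Lemma~\ref{lem:g}(1) and $m\Phi(w)\le1$.

The second estimate is
\begin{equation}\label{eq:boot2}
\gamma\ge\kappa(1-m^3\lambda/3).
\end{equation}
We may assume the right side is positive. Since $1-d\le1/m+\lambda$, inequality \eqref{eq:MM} applies and gives $\gamma\ge\kappa\prod_{s<m}\bigl(1-\frac{sm\lambda}{m-s}\bigr)$. Then \eqref{eq:boot2} follows from $\sum_{s<m}\frac s{m-s}\le m^2/3$.

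If $r=4$, then Lemma~\ref{lem:four}, \eqref{eq:MM} and Lemma~\ref{lem:kappa} give $\gamma\ge14.3$. Successive rounds of \eqref{eq:boot1} and \eqref{eq:boot2} give $\gamma\ge16$, then $\gamma\ge27$, then $\gamma\ge0.99\kappa$.

If $r\ge5$, then $d(1+(1-1/k)a)=1-\Phi(w)\ge\mu$, and $a<1/N$ with $N=(m-1)^2$ by Lemma~\ref{lem:step}. For $r=5$ this gives $d\ge15/22$, so $\gamma\ge1976\cdot120/22^3>22$ by \eqref{eq:MM}. Two rounds give $\gamma\ge110$ and then $\gamma\ge0.99\kappa$. For $r\ge6$ it gives
\[
1-(m-1)(1-d)\ge\frac1m\Bigl(\frac1k+\frac{(1-1/k)^2}{N+1}\Bigr)\ge\frac3{m^2r}.
\]
The other factors in \eqref{eq:MM} have product at least $\prod_{s\le m-2}(1-\frac s{m-1})\ge2.4\,m!/m^m$. So $\Lambda\ge12\kappa/(m^2r^2)\ge M\ge2m$ by Lemma~\ref{lem:kappa}. Two rounds give $\gamma\ge0.9\kappa$ and then $\gamma\ge0.99\kappa$.

In every case $\Lambda\ge1.73\kappa/r$, and a last application of \eqref{eq:boot1} completes the proof.
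\end{proof}

\section{The structure of minimizers}\label{sec:structure}

Let $\beta\ge\beta_1$, $\eps=e^{-0.7\kappa}$ and $\eta=0.06/m$. For a non-constant minimizer $w$ put $\delta=\lambda+4^mT_r/T_m^2$. Proposition~\ref{prop:dense} gives
\[
\delta\le8re^{-1.73\kappa/r}\Bigl(1+\frac{4^m\beta}{(0.99\kappa)^2}\Bigr).
\]
Together with Lemma~\ref{lem:kappa}, this yields
\begin{equation}\label{eq:small}
m\sqrt\delta\le\eta,\qquad\beta\ell\delta\le\eta,\qquad\lambda+2e^{-\kappa/4}\le\eta/50,\qquad20k^2\beta^2\eps<1 .
\end{equation}
Indeed, after substituting $\beta=\kappa m^m/m!$, the bounds on the left sides decrease with $\kappa$ in the relevant range. For $r=4$ and $\kappa=37$ we have $\delta<3.3\cdot10^{-5}$, and the four left sides are below $0.018$, $0.017$, $2\cdot10^{-4}$ and $2\cdot10^{-4}$. For $r=5$ we have $e^{-1.73\kappa/r}<e^{-64}$. For $r\ge6$ we have $\kappa/r\ge m^3$ and $\beta\le e^m\kappa$. In both cases \eqref{eq:small} holds with much room to spare. The same bounds give $\kappa/4\ge M$, $\eps<10^{-11}$ and $\beta\eps<10^{-8}$.

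\subsection{Finding the parts}

\begin{lemma}\label{lem:parts}
For a non-constant minimizer $w$ there is a partition of $[0,1]$ into $m$ sets of positive measure such that $w\le\eps$ inside each set.
\end{lemma}

\begin{proof}
\emph{Step 1: an approximate partition.} For almost all $x,y,z$,
\begin{equation}\label{eq:triangle}
w(y,z)\le2w(x,y)+2w(x,z).
\end{equation}
For a dyadic average of $w$ this follows by testing conditional negativity with the weights $-2,1,1$. It passes to $w$ by martingale convergence.

For $X=(x_1,\dots,x_m)$ put $W(X)=\prod_{i<j}w(x_i,x_j)$ and $E(X)=\int\min_iw(x_i,y)\,dy$. If $i$ attains the minimum at $y$, then \eqref{eq:triangle} gives $w(x_i,x_j)\le4w(x_j,y)$ for $j\ne i$. Hence $T_r\ge4^{1-m}\int W^2E$. As $\int W^2\ge T_m^2$, a set of $X$ of positive measure has $E(X)\le4^{m-1}T_r/T_m^2$.

Fix a typical such $X$, and put $y$ in $V_i$ if $i$ is the first index minimizing $w(x_i,y)$. By \eqref{eq:triangle}, $\sum_i\iint_{V_i^2}w\le4E(X)$. Since $1-d\le1/m+\lambda$,
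\begin{equation}\label{eq:stab}
\sum_i\Bigl(|V_i|-\frac1m\Bigr)^2+\sum_{i\ne j}\iint_{V_i\times V_j}(1-w)=1-\frac1m-d+\sum_i\iint_{V_i^2}w\le\delta .
\end{equation}
In particular $m|V_i|\ge1-\eta$ for all $i$. Note that $(1-\eta)^m\ge0.94$.

\emph{Step 2: every vertex misses one part.} Fix $x$, and let $f_i$ be the mean of $w_x$ on $V_i$. In $T_m(w_x)$ count only the tuples with one vertex in each part, and use $W(X)\ge1-\sum_{i<j}(1-w(x_i,x_j))$. With \eqref{eq:stab} and \eqref{eq:small} this gives
\begin{equation}\label{eq:Lx}
L_x=\beta T_m(w_x)\ge0.94\kappa\prod_if_i-\eta .
\end{equation}
The constant in \eqref{eq:reg} satisfies $mC=m\iint h(w)+\lambda\le1+\lambda$. So Jensen's inequality gives $(1-\eta)\sum_ih(f_i)\le1+\lambda-L_x$. Lemma~\ref{lem:g}(1) with $\Lambda=\kappa/4$ now yields
\[
1-\eta-2e^{-\kappa/4}\le1+\lambda-L_x+(L_x+\eta)/3.76 .
\]
Hence $L_x\le2\eta$, and then $\prod_if_i<0.0018$ by \eqref{eq:Lx}. Using \eqref{eq:reg} again,
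\[
(1-\eta)\sum_i(1-f_i)\le m(1-d_x)=mC+(m-1)L_x\le1+\lambda+2(m-1)\eta .
\]
So $\sum_i(1-f_i)\le1+2m\eta=1.12$.

If all $f_i$ were at least $1/2$, their product would be at least $4^{-1.12}$. So $f_i<1/2$ for some $i$. Then $\prod_{j\ne i}f_j\ge0.88-f_i>0.38$, which forces $f_i<0.005$ and $\sum_{j\ne i}(1-f_j)\le1/8$. Call this $i$ the type of $x$.

\emph{Step 3: the partition by type.} Let $x$ and $y$ both have type $i$. The means of $w_xw_y$ on the sets $V_j$ with $j\ne i$ have product at least $3/4$. Counting as in \eqref{eq:Lx},
\[
\beta T_{m-1}(w_xw_y)\ge0.94\cdot\tfrac34\kappa-\eta\ge0.7\kappa .
\]
So $w(x,y)\le\eps$ by \eqref{eq:BP}. If some type had measure zero, we would have $1-1/m-\lambda\le d\le1-1/(m-1)+\eps$, contradicting \eqref{eq:small}.
\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Identify each part in Lemma~\ref{lem:parts}, with its normalized measure, with $[0,1]$. A non-constant minimizer is then represented by a probability vector $p\in\mathbb R^m$ and kernels $w_{ij}$ on $[0,1]^2$ with $w_{ii}\le\eps$. We claim that any two such representations $(p,w)$ and $(p',w')$ of minimizers are equal. Let
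\[
\Gamma=\max\Bigl\{\|p-p'\|_1,\ \max_{i,j}\|w_{ij}-w'_{ij}\|_\infty\Bigr\}.
\]

By \eqref{eq:BP}, $w=e^{-\beta\tau}$, where $\tau(x,y)$ is the average, over $m-1$ further vertices, of a product of $k-1$ values of $w$. Therefore $|\tau-\tau'|\le2k\Gamma$, and
\[
\|w_{ii}-w'_{ii}\|_\infty\le2k\beta\eps\Gamma .
\]
Among any $r$ vertices, two lie in the same part. So if $x$ and $y$ lie in different parts, each product in $\tau(x,y)$ has a factor from some $w_{ii}$. For such pairs $\tau\le\eps$ and $|\tau-\tau'|\le2k\beta\eps\Gamma+2k\eps\Gamma$. Hence
\[
w_{ij}\ge e^{-\beta\eps},\qquad\|w_{ij}-w'_{ij}\|_\infty\le4k\beta^2\eps\Gamma\qquad(i\ne j).
\]

Next let $\psi(u)=1-u+\mu u\log u$, so that $|\psi'(u)|\le1+\log(1/u)$ on $(0,1]$. Write the matrix $\bigl(\iint\psi(w_{ij})\bigr)_{i,j}$ as $I+E$. The bounds above and $w\ge e^{-\beta}$ give $|E_{ij}|\le2\beta\eps$ and $|E_{ij}-E'_{ij}|\le8k\beta^2\eps\Gamma$. By \eqref{eq:reg}, the vectors $p+Ep$ and $p'+E'p'$ are constant. The entries of $p-p'$ sum to zero, so
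\[
\|p-p'\|_1\le2m\|Ep-E'p'\|_\infty\le20mk\beta^2\eps\Gamma .
\]
Altogether $\Gamma\le20k^2\beta^2\eps\Gamma$, and \eqref{eq:small} forces $\Gamma=0$. This proves the claim, and with it uniqueness.

Now compare a representation with its own relabelings. Permuting the parts shows that $p_i=1/m$, that all $w_{ii}$ coincide, and that all $w_{ij}$ with $i\ne j$ coincide. Permuting dyadic intervals of equal length within single parts shows that each kernel has the same average on all off-diagonal dyadic squares of a given size. So each kernel is constant, and $w=w_r^{u,v}$ with $v\le\eps$ and $u\ge e^{-\beta\eps}\ge1-\beta\eps$.
\end{proof}

\subsection{The phase transition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:scale} and continuity, the admissible levels for $t(K_r,\cdot)$ form an interval $(0,\sigma_*]$. We have $\sigma_*\ge\sigma_m-r^{-6}$ by $(A_r)$, and $\sigma_*\le\sigma_m$ because $\min\Phi\le1/m$. Let $\beta_*=\Lambda_k(\sigma_*)\ge\beta_1$, and let $c_r$ be the corresponding value of $c$. This gives \eqref{eq:location}.

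Let $\beta<\beta_*$. By \eqref{eq:level}, a minimizer has level $\sigma<\sigma_*$. By Lemma~\ref{lem:scale} and \eqref{eq:level},
\[
e^{-J_k(\sigma_*,D)}\le T_r/d^k\le e^{-J_k(\sigma,D)}.
\]
This forces $D=0$, which proves (1).

If $\beta>\beta_*$, no constant is a minimizer, so Proposition~\ref{prop:rigid} gives (2).

At $\beta_*$ the best constant is a minimizer. So is $w_r^{u,v}$, for any limit point $(u,v)$ of the parameters in (2) as $\beta\downarrow\beta_*$. Proposition~\ref{prop:rigid} excludes further minimizers, which proves (3).

The function $\beta\mapsto\min\Phi$ is a minimum of affine functions, and each minimizer gives a supporting line of slope $T_r/k=\lambda/(k\beta)$. At $\beta_*$ the constant minimizer has $\lambda=be^{-b}\ge\alpha/3$, since $\alpha\le b<1.03$. The other minimizer has $\lambda\le\eta/50<\alpha/3$. So $f_r$ is not differentiable at $c_r$.

Below $c_r$, analyticity is clear from (1). Above $c_r$, the pair $(u,v)$ depends continuously on $\beta$, by uniqueness and compactness. By \eqref{eq:BP} it solves
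\[
u-e^{-\beta P_1(u,v)}=0,\qquad v-e^{-\beta P_2(u,v)}=0,
\]
where $P_1$ and $P_2$ are averages of monomials of degree $k-1$. The Jacobian of this system has diagonal entries at least $1$. Its off-diagonal entries are nonnegative and at most $\beta k$ and $\beta k\eps$. It is invertible by \eqref{eq:small}, and the analytic implicit function theorem completes the proof.
\end{proof}

Corollary~\ref{cor:main} follows by evaluating $\cB_c^{K_r}$ at $w_r^{u,v}$ and applying Theorem~\ref{thm:JPPS}.

\end{document}
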